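\documentclass[11pt,fleqn]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}

\title{A Short Proof of the Growth Bound for\\ Coset Leader Graphs of LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iceland and Samorodnitsky showed that balls in the coset leader graph of an LDPC code are exponentially smaller than Hamming balls of the same radius. From this they derived an improvement of the first linear programming bound for such codes. We prove their theorem by a single count: a coset that contains one light vector contains many, and cosets are disjoint. The argument takes a few lines and yields the stronger exponent recently obtained by Shangguan and Yang.

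A variant of the count gives the inequality with no lower-order loss, down to the smallest radius at which it can hold.
\end{abstract}

\section{Introduction}

The subject of this note is an estimate that underlies upper bounds on the rate of low-density parity check (LDPC) codes.

Let $C\subseteq\F_2^n$ be a linear code. Its rate is $\frac1n\dim C$, and its relative distance is $\frac1n$ times the least weight of a nonzero codeword. The first linear programming bound \cite{mrrw} says that codes of relative distance $0<\delta<1/2$ have asymptotic rate at most $H\bigl(\frac12-\sqrt{\delta(1-\delta)}\bigr)$, where $H$ is the binary entropy function.

Call $C$ a \emph{$w$-LDPC code} if vectors of weight at most $w$ span $C^\perp$. Write $R_w(\delta)$ for the best asymptotic rate of such codes at relative distance $\delta$. These codes go back to Gallager \cite{gallager}. Upper bounds on $R_w(\delta)$ that exploit the sparsity of the checks appear in \cite{bklm,bl,is,sy}.

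The last two of these papers work with the \emph{coset leader graph} $\T$. Its vertices are the cosets of $C^\perp$, and a coset $A$ is joined to $A+e_1,\ldots,A+e_n$. Let $B(r)$ be the set of vectors of weight at most $r$. The ball $B_\T(r)$ of radius $r$ around the zero coset consists of the cosets that meet $B(r)$. Its relevance to rates comes from a theorem of Friedman and Tillich, which we quote in the form used in \cite{is,sy}.

\begin{theorem}[\cite{ft}]\label{thm:ft}
If $C\subseteq\F_2^n$ is a linear code of relative distance $\delta$, and $\rho=\frac12-\sqrt{\delta(1-\delta)}$, then $|C|\le 2^{o(n)}\cdot|B_\T(\rho n)|$.
\end{theorem}

The trivial estimate $|B_\T(r)|\le|B(r)|$ recovers the linear programming bound. Iceland and Samorodnitsky gained an exponential factor over this estimate for LDPC codes. Their theorem is the one we reprove.

\begin{theorem}[\cite{is}]\label{thm:is}
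Fix an integer $w\ge3$ and $0<\rho<1/2$. There is a constant
\[
c=c(w,\rho)\ \ge\ c_0:=\frac{\log_2e}{8w^2}\Bigl(\frac{\rho^w}{2}\Bigr)^{w+1}
\]
such that every $w$-LDPC code of length $n$ with no codeword of weight one satisfies
\begin{equation}\label{eq:is}
|B_\T(\rho n)|\le 2^{-cn}\cdot|B(\rho n)|,
\end{equation}
provided that $\rho n\ge\lceil w/2\rceil$.
\end{theorem}

\begin{remark}
In \cite{is} the statement is printed for all $n\ge w$ and with no condition on words of weight one. The proof there assumes that the supports of the dual vectors cover all coordinates, which is the same condition. It also discards a factor of order $\sqrt n$, so it applies to large $n$.

Neither proviso above can be dropped. If $C^\perp=\{0\}$, then $\T$ is the whole cube. If $\rho n<\lceil w/2\rceil$, let $C^\perp$ be spanned by $n/w$ vectors of weight $w$ with disjoint supports (for $w\mid n$). Two vectors of $B(\rho n)$ differ in fewer than $w$ places, so they lie in different cosets. In both examples $|B_\T(\rho n)|=|B(\rho n)|$.
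\end{remark}

Our proof consists of the following inequality, which holds for every $n$.

\begin{theorem}\label{thm:count}
Let $C\subseteq\F_2^n$ be a $w$-LDPC code and let $m=\dim C^\perp$. For $0<\rho<1/2$ and $\lambda=\rho/(1-\rho)$,
\[
|B_\T(\rho n)|\le 2^{H(\rho)n}\cdot(1+\lambda^w)^{-m}.
\]
\end{theorem}

This immediately gives (\ref{eq:is}) for large $n$, which is what is established in \cite{is}. Combined with Theorem~\ref{thm:ft}, it gives the rate bound of \cite{is} in the stronger form found by Shangguan and Yang \cite{sy}.

\begin{corollary}\label{cor:rate}
Let $w\ge3$ and $0<\delta<1/2$. With $\rho=\frac12-\sqrt{\delta(1-\delta)}$ and $\lambda=\rho/(1-\rho)$,
\[
R_w(\delta)\le H(\rho)-\frac1w\log_2(1+\lambda^w)\ <\ H(\rho)-c_0.
\]
\end{corollary}

To obtain (\ref{eq:is}) for short codes as well, we give a variant that compares the two balls directly. It proves Theorem~\ref{thm:is} in its whole range and does not rely on Theorem~\ref{thm:count}.

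\begin{theorem}\label{thm:finite}
Let $C\subseteq\F_2^n$ be a $w$-LDPC code, let $m=\dim C^\perp$ and let $h=\lceil w/2\rceil$. For every integer $h\le r\le n$,
\[
|B_\T(r)|\le(1+\theta)^{-m}\cdot|B(r)|,\qquad\text{where}\quad\theta=\frac{r(r-1)\cdots(r-h+1)}{(n+1)^h}.
\]
\end{theorem}

\subsubsection*{Comparing with Known Proofs}
The proofs in \cite{is} and \cite{sy} both keep track of how the supports of the parity checks overlap. The proofs below ignore overlaps entirely.

The underlying idea is that adding a few sparse generators to a light vector produces many other light vectors. This idea is not new. It is the basis of the counting bound of Kudekar and Urbanke \cite{ku} on the rate-distortion function of low-density generator matrix codes; see also Dimakis, Wainwright and Ramchandran \cite{dwr}. Our observation is that, applied to $C^\perp$, it proves the theorem of Iceland and Samorodnitsky outright.

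\subsubsection*{Organization}
Section~\ref{sec:count} contains the proof of Theorem~\ref{thm:count} and its two consequences. Section~\ref{sec:finite} proves Theorem~\ref{thm:finite} and deduces Theorem~\ref{thm:is} for all admissible $n$. Section~\ref{sec:compare} relates the arguments and the bounds to earlier ones.

\subsubsection*{Notation}
We write $|x|$ for the Hamming weight of $x$. For a $w$-LDPC code, $v_1,\ldots,v_m$ is a basis of $C^\perp$ with all $|v_i|\le w$, extracted from a spanning set. A coordinate $j$ missed by all the $v_i$ would give $e_j\in C$. Hence
\begin{equation}\label{eq:m}
m\ge n/w\quad\text{whenever $C$ has no codeword of weight one.}
\end{equation}

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

Give each vector $y\in\F_2^n$ the mass $\lambda^{|y|}$, so that the total mass is $(1+\lambda)^n$. Consider a coset $x+C^\perp$ with $|x|\le\rho n$. Since $\lambda<1$, the triangle inequality shows that its mass is
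\[
\sum_{S\subseteq\{1,\ldots,m\}}\lambda^{|x+\sum_{i\in S}v_i|}\ \ge\ \sum_{S\subseteq\{1,\ldots,m\}}\lambda^{\rho n+w|S|}\ =\ \lambda^{\rho n}(1+\lambda^w)^m.
\]
There are $|B_\T(\rho n)|$ such cosets, and they are disjoint. Therefore
\[
|B_\T(\rho n)|\cdot(1+\lambda^w)^m\ \le\ \lambda^{-\rho n}(1+\lambda)^n\ =\ 2^{H(\rho)n}. \tag*{$\Box$}
\]

\medskip\noindent\textbf{Theorem~\ref{thm:is} for large $n$, and Corollary~\ref{cor:rate}.}
Put $c_1=\frac1w\log_2(1+\lambda^w)$. Since $\log_2(1+t)\ge t$ on $[0,1]$, we have $c_1>\rho^w/w>c_0$. By (\ref{eq:m}), a code with no word of weight one satisfies
\[
|B_\T(\rho n)|\le2^{(H(\rho)-c_1)n}.
\]
The standard estimate $|B(\rho n)|=2^{H(\rho)n-o(n)}$ \cite[Chapter 10]{ms} now gives (\ref{eq:is}) with $c=\rho^w/w$, once $n$ is large in terms of $w$ and $\rho$.

A code of relative distance $\delta$ and length $n>1/\delta$ has no word of weight one. Substituting the last display in Theorem~\ref{thm:ft} thus gives the corollary. \hfill$\Box$

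\section{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

Here we do the count one generator at a time. For a subspace $D\subseteq\F_2^n$ and an integer $r$, let $b_D(r)$ be the number of cosets of $D$ that meet $B(r)$. Thus $b_{\{0\}}(r)=|B(r)|$ and $b_{C^\perp}(r)=|B_\T(r)|$.

\begin{lemma}\label{lem:merge}
Let $v\notin D$ have weight at most $2h$, and let $E=D\cup(v+D)$. Then, for every integer $r$,
\[
b_D(r)\ge b_E(r)+b_E(r-h).
\]
\end{lemma}

\begin{proof}
Each coset of $E$ has two halves, which are cosets of $D$. So $b_D(r)-b_E(r)$ is the number of cosets of $E$ both of whose halves meet $B(r)$. Write $v=a+a'$ with $|a|,|a'|\le h$. If a coset $A$ of $E$ contains a vector $x\in B(r-h)$, then $x+a$ and $x+a'$ lie in $B(r)$ and in opposite halves of $A+a$. The map $A\mapsto A+a$ is injective, so at least $b_E(r-h)$ cosets are counted.
\end{proof}

\begin{lemma}\label{lem:ratio}
For any subspace $E$ and $1\le k\le n$, we have $b_E(k-1)\ge\frac{k}{n+1}\cdot b_E(k)$.
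\end{lemma}

\begin{proof}
Let $N_j$ be the number of cosets of $E$ of minimal weight exactly $j$. From such a coset, at least $j$ of the $n$ directions lead to minimal weight $j-1$, namely those in the support of a lightest element. Counting the edges between levels $k$ and $k-1$ from both sides gives
\[
kN_k\le(n-k+1)N_{k-1}\le(n-k+1)\,b_E(k-1).
\]
Now add $k\,b_E(k-1)$ to both ends.
\end{proof}

Applying Lemma~\ref{lem:ratio} $h$ times gives $b_E(r-h)\ge\theta\, b_E(r)$. Lemma~\ref{lem:merge} then reads $b_D(r)\ge(1+\theta)\,b_E(r)$. Starting from $\{0\}$ and adjoining $v_1,\ldots,v_m$ in turn, we get $|B(r)|\ge(1+\theta)^m\,|B_\T(r)|$. \hfill$\Box$

\medskip\noindent\textbf{Theorem~\ref{thm:is} for all $n$ with $\rho n\ge h$.}
It remains to check the constant. Take $r=\lfloor\rho n\rfloor\ge h$. Since $n>2h\ge4$, we have $\frac{r+1}{n+1}\ge\frac56\rho$. Also $\frac{r-j}{r+1}\ge\frac{h-j}{h+1}$ for $0\le j<h$, and $(h+1)^h/h!=\prod_{k=1}^h(1+1/k)^k\le e^h$. Hence
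\[
1\ \ge\ \theta\ \ge\ \Bigl(\frac{5\rho}6\Bigr)^h\frac{h!}{(h+1)^h}\ \ge\ \Bigl(\frac\rho4\Bigr)^h.
\]
By (\ref{eq:m}), $(1+\theta)^m\ge2^{\theta n/w}$, so (\ref{eq:is}) holds with $c=\frac1w(\rho/4)^h$. Finally, $\rho/4>\rho^3$ and $3h\le w(w+1)$, whence $c\ge\rho^{w(w+1)}/w>c_0$. \hfill$\Box$

\section{Comparison to Other Proofs and Bounds}\label{sec:compare}

\subsection{The Proofs}

Iceland and Samorodnitsky \cite{is} bound the probability that a random vector of density $\rho$ is a coset leader. They sort the coordinates into $w$ layers and prove that some layer is large and dominates all the layers built before it. They then show that a coset leader contains few of the blocks of that layer, and apply the Chernoff bound.

Shangguan and Yang \cite{sy} study the generating function
\[
Q_D(\lambda)=\sum_{A\in\F_2^n/D}\lambda^{\min_{x\in A}|x|},\qquad 0<\lambda<1.
\]
They rebuild the code from generators that each bring in new coordinates, and describe the cosets of each extension explicitly. The growth of $Q$ at each step is bounded by a local factor with two parameters, which they then estimate. For codes with no word of weight one, the outcome is
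\begin{equation}\label{eq:sy}
Q_{C^\perp}(\lambda)\le(1+\lambda)^n\,(1+\lambda^w)^{-n/w}.
\end{equation}

The count in Section~\ref{sec:count} uses none of these steps, since overlapping supports only make the sums $\sum_{i\in S}v_i$ lighter, and this works in our favour. The count also proves (\ref{eq:sy}): take $x$ to be a lightest element of its coset, keep $|x|$ in place of $\rho n$, and sum over all cosets.

Besides the idea from \cite{ku} credited above, we have borrowed three things. The mass $\lambda^{|y|}$ is the product measure of \cite{is} up to normalization, and it is the weight used in \cite{sy}. Adjoining generators one at a time, as in Section~\ref{sec:finite}, follows \cite{sy}. Lemma~\ref{lem:ratio} is the standard double count, which \cite{is} uses for $w=3$.

\subsection{The Bounds}

Lemma~\ref{lem:merge} also improves the exponent. Multiply it by $\lambda^r$ and sum over $r\ge0$. Since $\sum_{r\ge0}b_D(r)\lambda^r=Q_D(\lambda)/(1-\lambda)$, the result is $Q_D(\lambda)\ge(1+\lambda^h)\,Q_E(\lambda)$. Therefore
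\begin{equation}\label{eq:half}
Q_{C^\perp}(\lambda)\le(1+\lambda)^n\,\bigl(1+\lambda^{\lceil w/2\rceil}\bigr)^{-m}.
\end{equation}
Since $|B_\T(\rho n)|\le\lambda^{-\rho n}Q_{C^\perp}(\lambda)$, the power $\lambda^w$ may be replaced by $\lambda^{\lceil w/2\rceil}$ in Theorem~\ref{thm:count} and Corollary~\ref{cor:rate}.

By (\ref{eq:m}), this improves (\ref{eq:sy}) for every $w\ge3$. For $w=4$ it also improves the special bound $(1+4\lambda+6\lambda^2)^{n/4}$ of \cite{sy}, because $(1+\lambda)^4<(1+\lambda^2)(1+4\lambda+6\lambda^2)$. For $w=3$ the special bound $(1+3\lambda)^{n/3}$ of \cite{sy} is sharp, and it is better than (\ref{eq:half}) with $m=n/3$. We do not reprove the separate estimates for $w=3$ given in \cite{is,sy}.

\end{document}
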